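\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\title[A string with inelastic impacts]{Penalty approximation and
well-posedness for a vibrating string with inelastic impacts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an undamped string which meets a rigid obstacle in completely
inelastic impacts. For every $C^1$ obstacle lying below the ends of the
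string, every force in $L^1_tL^2_x$ and all initial data of finite energy,
we prove that a global motion exists, as a strong limit of an over-damped
penalty approximation. The motion is unique, and is given locally by an
explicit formula, if the sum of the force and of the second derivative of the
obstacle has locally a constant sign. This includes convex obstacles, concave
obstacles, and a heavy string on a flat floor. Under a static load and for a
generic obstacle, the motion is unique for all data slightly smoother than
the energy class.

The main tool is a one-sided estimate along characteristics, which holds when
the damping of the penalty is at least critical.
\end{abstract}

\maketitle

\section{Introduction}

A string which vibrates above a rigid obstacle is governed by the wave
equation, a unilateral constraint and an impact law. Most of the mathematical
theory concerns elastic impacts. Amerio and Prouse \cite{AP} treated a flat
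wall. Schatzman \cite{Sch} proved existence and uniqueness of the energy
conserving motion for a concave obstacle, i.e.\ $\varphi''\ge0$ in the
notation below. Bamberger and Schatzman \cite{BS} obtained an explicit formula
and the convergence of the elastic penalty for a plane obstacle; see also
\cite{FF}. For general obstacles, \cite{BS} and \cite{BNO} provide weak
solutions, without identifying an impact law.

Impacts with loss of energy were introduced in this problem by Citrini
\cite{Cit}, and Burridge, Kappraff and Morshedi \cite{BKM} used the completely
inelastic law to model the sitar. These works construct the lines of impact
explicitly. Recently, Muha and Trifunovi\'c \cite{MT} obtained global weak
solutions for a \emph{viscoelastic} string above a flat obstacle, by
penalizing the downward velocity; they showed that the velocity vanishes after
contact in a weak sense.

For the undamped string with inelastic impacts, two questions appear to have
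remained open: existence for a general obstacle or a general force, and
uniqueness when the string is pressed against the obstacle, by its weight or
because it wraps around a convex body. The difficulty is that nothing is known
in advance about the contact set, and that the impact law cannot be recovered
from weak convergence of the velocities.

We answer both questions for $C^1$ obstacles which do not touch the ends of
the string. The impact law is obtained pointwise, together with an exact
balance of energy.

The method comes from Paoli and Schatzman \cite{PS}. They replaced the
boundary of an angular domain by a stiff spring and an over-damped dashpot,
and recovered Moreau's inelastic rule \cite{Mor} for a material point. In
their analysis, over-damping preserves a linear inequality between the
penetration and its rate, and this inequality forbids the rebound. We show
that a similar inequality holds along each characteristic of the string, and
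that it also supplies the missing compactness.

\section{The problem, the results and the mathematical strategy}
\label{sec:problem}

The string occupies $\Omega=(0,L)$ and is fixed at both ends. We write
$Q_T=\Omega\times(0,T)$, $\calh=H^1_0(\Omega)\times L^2(\Omega)$ and
$\Box=\partial_t^2-\partial_x^2$. The obstacle $\varphi$, the force $f$ and the
initial data are called \emph{admissible} if
\begin{equation}\label{data}
\begin{split}
&\varphi\in C^1([0,L]),\qquad \varphi(0)<0,\qquad \varphi(L)<0,\\
&f\in L^1_\loc([0,\infty);L^2(\Omega)),\qquad (u_0,u_1)\in\calh,\qquad
u_0\ge\varphi .
\end{split}
\end{equation}

\begin{definition}
A \emph{weak solution} is a function $u$ with
$(u,u_t)\in L^\infty_\loc([0,\infty);\calh)$, $u(\cdot,0)=u_0$ and
$u\ge\varphi$, such that for all $\psi\in C_c^\infty(\Omega\times\R)$
\begin{equation}\label{weak}
\iint_{t>0}(u_x\psi_x-u_t\psi_t-f\psi)\,dx\,dt-\int_\Omega u_1\psi(x,0)\,dx
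=\int\psi\,d\mu .
\end{equation}
Here the \emph{reaction} $\mu$ is a nonnegative Radon measure carried by the
\emph{contact set} $C=\{(x,t)\in\Omega\times[0,\infty):u(x,t)=\varphi(x)\}$.
A weak solution is \emph{inelastic} if
\begin{equation}\label{law}
\lim_{h\downarrow0}\frac{u(x,t+h)-u(x,t)}{h}=0
\qquad\text{for $\mu$-almost every $(x,t)$.}
\end{equation}
\end{definition}

Weak solutions are continuous, so that $C$ is closed. The reaction may charge
$\{t=0\}$, which allows an impact at the initial time. Condition \eqref{law}
is Moreau's rule: wherever the obstacle acts, the outgoing velocity is zero.

The penalty of \cite{PS}, applied at each point of the string, gives
\begin{equation}\label{pen}
\Box u_k=f+k\,r_k+2\alpha\sqrt k\,\partial_t r_k,\qquad r_k=(\varphi-u_k)^+,
\end{equation}
with the same boundary and initial conditions. Our results are the following.

\begin{itemize}
\item If $\alpha\ge1$, then, up to subsequences, $u_k$ converges uniformly and
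in $H^1(Q_T)$ to an inelastic solution (Theorem \ref{thm:exist}). Hence
inelastic solutions exist for all admissible data.
\item Inelastic solutions satisfy an exact energy balance (Theorem
\ref{thm:energy}), and they are stable under convergence of the data (Theorem
\ref{thm:stable}).
\item If $f+\varphi''$ has locally a constant sign, the inelastic solution is
unique (Theorem \ref{thm:unique}). It is given for short times by the formulas
of Theorems \ref{thm:press} and \ref{thm:lift}.
\item If $f$ does not depend on time, then for a residual set of obstacles
uniqueness holds for all data in $H^{1+s}\times H^s$, $s>0$ (Theorem
\ref{thm:generic}).
\end{itemize}

The restriction on $\alpha$ is necessary. Take $f=0$, a flat obstacle, and a
plane wave depending only on $t-cx$, with $|c|<1$. Its penetration solves
\[
(1-c^2)\,r''+2\alpha\sqrt k\,r'+kr=0 .
\]
If $c^2<1-\alpha^2$, the wave rebounds with the restitution coefficient
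$\exp(-\pi\alpha/\sqrt{1-c^2-\alpha^2})$, whatever $k$ is. By finite speed of
propagation, the same occurs on a finite string for suitable data.

Let us explain why $\alpha\ge1$ is sufficient. For a material point, that is
for $c=0$, the inequality $r'+\beta\sqrt k\,r\ge0$ is preserved during
penetration whenever $\beta^2-2\alpha\beta+1\le0$. The smallest such $\beta$
is used in \cite{PS}. For the string, the right choice is $\beta=\alpha$.
Introduce the characteristic coordinates
\[
\xi=\frac{t+x}2,\quad\eta=\frac{t-x}2,\qquad\text{so that}\quad
\Box=\partial_\xi\partial_\eta,\quad 2\partial_t=\partial_\xi+\partial_\eta .
\]
If $\varphi$ is smooth, the modified Riemann invariant
$\tilde p_k=\partial_\xi(u_k-\varphi)-\alpha\sqrt k\,r_k$ satisfies
\begin{equation}\label{key0}
\partial_\eta\tilde p_k=f+\varphi''-\alpha\sqrt k\,\one_{\{r_k>0\}}\,\tilde p_k
-(\alpha^2-1)\,k\,r_k .
\end{equation}
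The other Riemann invariant has disappeared, and the last term has a sign when
$\alpha\ge1$. The penalty can therefore raise $\tilde p_k$ only while it is
negative, and only near the contact set of the limit. This gives an asymptotic
upper bound for $\tilde p_k$ on each characteristic.

On the other hand, the constraint alone forces the weak limit of $\tilde p_k$
to be at least as large as this bound. Two conclusions follow: the convergence
is strong, and the limit equals the bound. We shall see that this equality is
equivalent to \eqref{law}.

Section \ref{sec:char} describes weak solutions along characteristics, and
Section \ref{sec:pen} justifies the argument just sketched. The two signs of
$f+\varphi''$ are treated in Sections \ref{sec:press} and \ref{sec:lift}, and
the uniqueness theorems are proved in Section \ref{sec:unique}.

\section{The motion along characteristics}\label{sec:char}

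Functions of a point $z$ will be written in the coordinates $(x,t)$ or
$(\xi,\eta)$, as convenient. The symmetry $x\mapsto L-x$ exchanges the two
families of characteristics, so we give details only for the lines
$\xi=\mathrm{const}$. The backward triangle of $z=(\xi,\eta)$ is
\[
\Delta(z)=\{(\xi',\eta'):\xi'\le\xi,\ \eta'\le\eta,\ \xi'+\eta'\ge0\}.
\]
For a rectangle $R=[\xi,\xi']\times[\eta,\eta']$ and a function $G$, we let
\[
[G]_R=G(\xi',\eta')-G(\xi,\eta')-G(\xi',\eta)+G(\xi,\eta).
\]

\subsection{Reduction to a short interval of time}\label{sec:slab}

Let $u$ be a weak solution. By \eqref{weak}, $t\mapsto\int u_t\psi\,dx$ has
locally bounded variation for each $\psi\in C_c^\infty(\Omega)$. Hence $u_t$
has one-sided weak limits in $L^2(\Omega)$ at every positive time. For
$t_0>0$, the function $u(\cdot,t_0+\cdot)$ is a weak solution with initial
data $(u(t_0),u_t(t_0-0))$, and its reaction is the part of $\mu$ in
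$\{t\ge t_0\}$.

We have $|u(x,t)|^2\le\min(x,L-x)\|u_x(t)\|_{L^2}^2$. Therefore, on each
bounded interval of time, there is a number $\delta\in(0,L/4)$ such that
\begin{equation}\label{ends}
u(x,t)>\varphi(x)\qquad\text{if }\min(x,L-x)\le2\delta .
\end{equation}
It depends only on $\varphi$ and on a bound for $\|u_x(t)\|_{L^2}$. We shall
describe $u$ on the slab
\[
S=\{0\le x\le L,\ 0\le t<\delta\};
\]
later times are reached by translation.

Extend $u$, $u_0$, $u_1$ and $f$ as odd $2L$-periodic functions of $x$, put
$f=0$ for $t<0$, and extend $\varphi$ to a $C^1$ function which is affine on
each side of $\Omega$. Let $w$ be the free motion, that is, the solution of
$\Box w=f$ on $\R^2$ with data $(u_0,u_1)$. Let $\nu$ be the restriction of
$\mu/2$ to $S$, and define
\[
M(z)=\nu(\Delta(z)),\qquad g=\varphi-w,\qquad v=u-\varphi .
\]
By d'Alembert's formula and \eqref{ends}, $u=w+M$ almost everywhere in $S$,
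and for $t<\delta$ the function $M$ vanishes outside
$\{\delta\le x\le L-\delta\}$. Thus $M_\xi$ is locally integrable in
$\{t<\delta\}$, and $\partial_\eta M_\xi=\nu$ with respect to $d\xi\,d\eta$.
Testing this equation with products $\psi_1(\xi)\psi_2(\eta)$ shows that the
$\xi$-marginal of $\nu$ is absolutely continuous. We disintegrate
$\nu=d\xi\otimes\nu_\xi$ and put
\[
m(\xi,\eta)=\nu_\xi\bigl((-\infty,\eta]\bigr).
\]
This is a representative of $M_\xi$ which is nondecreasing and right
continuous in $\eta$.

The same argument applies to the other family. Hence \emph{$\mu$ does not
charge any null family of characteristics of either kind}. It follows that $M$
is continuous, that $[M]_R=\nu(R)$, and that $v=M-g$ everywhere in $S$.

The derivative $g_\xi$ is represented by
\[
\gamma(\xi,\eta)=\varphi'(\xi-\eta)-(u_0'+u_1)(2\xi)
-\int_{0}^{\xi+\eta}f(2\xi-t,t)\,dt,
\]
where $f$ is written in the coordinates $(x,t)$. By Minkowski's inequality,
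the map $\xi\mapsto\gamma(\xi,\cdot)$ belongs to $L^2(-L,L;C^0([-L,L]))$. We
set $\Gamma(\xi)=\max_{|\eta|\le L}|\gamma(\xi,\eta)|$ for $|\xi|\le L$, and
$\Gamma=0$ elsewhere. Then $\Gamma\in L^2(\R)$. For \emph{every} $\eta$,
\begin{equation}\label{incr}
v(\xi',\eta)-v(\xi,\eta)=\int_\xi^{\xi'}(m-\gamma)(s,\eta)\,ds,
\end{equation}
provided that both points are in $S$.

\subsection{The Riemann invariants at contact}

We say that $\xi$ is \emph{regular} if $\nu_\xi$ is finite and carried by the
contact points of the line, if $\xi$ is a Lebesgue point of the
$C^0$-valued map $\xi\mapsto\gamma(\xi,\cdot)$, and if it is a Lebesgue point
of $m(\cdot,\sigma)$ for every rational $\sigma$. Almost every $\xi$ is
regular. At a regular $\xi$, the function $g(\cdot,\eta)$ has the derivative
$\gamma(\xi,\eta)$ for every $\eta$.

Along a regular line, the Riemann invariant $p=v_\xi=u_t+u_x-\varphi'$ has the
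one-sided limits
\[
p^\inc(\xi,\eta)=m(\xi,\eta-0)-\gamma(\xi,\eta),\qquad
p^\out(\xi,\eta)=m(\xi,\eta)-\gamma(\xi,\eta).
\]
The limits $q^\inc$ and $q^\out$ of $q=v_\eta=u_t-u_x+\varphi'$ are defined
symmetrically. All four are defined $\mu$-almost everywhere. For a relatively
closed subset $A$ of $S$, we put
\begin{equation}\label{mA}
m_A(\xi,\eta)=\sup\bigl(\{0\}\cup\{\gamma(\xi,\sigma):\sigma\le\eta,\
(\xi,\sigma)\in A\}\bigr).
\end{equation}
In $S$, this function is right continuous in $\eta$, and $0\le m_A\le\Gamma$.
We write $m_C$ for $m_{C\cap S}$.

\begin{lemma}\label{lem:sign}
Let $\xi$ be regular and let $(\xi,\eta)\in C\cap S$. As $h$ and $h'$ tend to
$0$, with $h>0$ and $h'\ge0$,
\begin{equation}\label{forward}
v(\xi+h,\eta+h')-v(\xi,\eta+h')\le h\bigl(p^\out(\xi,\eta)+o(1)\bigr).
\end{equation}
Moreover $p^\out(\xi,\eta)\ge0$, and $p^\inc(\xi,\eta)\le0$ if $t>0$. In
particular, $m\ge m_C$ on every regular line.
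\end{lemma}

\begin{proof}
Let $\sigma>\eta$ be rational. If $\eta+h'\le\sigma$, then by \eqref{incr} the
left hand side of \eqref{forward} is at most
\[
\int_\xi^{\xi+h}\bigl(m(s,\sigma)-\gamma(s,\eta+h')\bigr)\,ds
=h\bigl(m(\xi,\sigma)-\gamma(\xi,\eta)+o(1)\bigr).
\]
Letting $\sigma$ decrease to $\eta$ gives \eqref{forward}. For $h'=0$ the left
hand side is nonnegative, so that $p^\out\ge0$. If $t>0$ and $\sigma<\eta$ is
rational, then
\[
0\ge v(\xi,\eta)-v(\xi-h,\eta)\ge
\int_{\xi-h}^{\xi}\bigl(m(s,\sigma)-\gamma(s,\eta)\bigr)\,ds,
\]
and we obtain $p^\inc\le0$ in the same way. The last assertion follows from
$p^\out\ge0$ and the monotonicity of $m$.
\end{proof}

\subsection{Equivalent forms of the impact law}

The inelastic solutions are those for which the lower bound of Lemma
\ref{lem:sign} is attained. The resulting formula resembles Skorokhod's
formula for reflection at a barrier \cite{Sko}.

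\begin{proposition}\label{prop:law}
For a weak solution, the following are equivalent:
\begin{enumerate}
\item[(i)] \eqref{law} holds $\mu$-almost everywhere in $S$;
\item[(ii)] $p^\out=q^\out=0$ $\mu$-almost everywhere in $S$;
\item[(iii)] $m=m_C$ in $S$ on almost every line $\xi=\mathrm{const}$, and the
symmetric identity holds for the other family.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (ii). By \eqref{forward} with $h'=h$, and by its symmetric version with
$h'=0$, we have $0\le v(\xi+h,\eta+h)\le o(h)$ at $\mu$-almost every point.
This is (i).

Also, for almost every $\xi$, the measure $\nu_\xi$ is carried by the set of
contact points $\sigma$ where $m(\xi,\sigma)=\gamma(\xi,\sigma)$. Then
$m(\xi,\eta)$ is at most the supremum of $0$ and of the values $m(\xi,\sigma)$
at such points $\sigma\le\eta$. Hence $m\le m_C$, and Lemma \ref{lem:sign}
gives (iii).

Assume (iii). If $m_C(\xi,\eta)>\gamma(\xi,\eta)$, the continuity of
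$\gamma(\xi,\cdot)$ and \eqref{mA} show that $m_C(\xi,\cdot)$ is constant near
$\eta$. Thus $\nu_\xi$ does not charge $\{p^\out>0\}$, and (ii) holds.

It remains to deduce (ii) from (i). We show that \eqref{law} fails at
$\nu$-almost every point of $\{p^\out>0\}$. Almost every such point is an atom
of $\nu_\xi$: for $t>0$ this follows from $p^\inc\le0$, and each line has only
one point with $t=0$.

Given rational numbers $\sigma_1<\sigma_2$ in $[-L,L]$, $c$ and $\kappa>0$, let
$F$ be the set of regular $\xi$ such that
\[
\xi+\sigma_2<\delta,\qquad m(\xi,\sigma_1)<c\le m(\xi,\sigma_2),\qquad
\gamma(\xi,\cdot)\le c-\kappa\ \text{ on }[\sigma_1,\sigma_2].
\]
For $\xi\in F$, let $\tau(\xi)$ be the least $\eta$ with $m(\xi,\eta)\ge c$. The
point $(\xi,\tau(\xi))$ is in the support of $\nu_\xi$, so it is a contact
point. Every atom with $p^\out>0$ is of this form, with
$\tau(\xi)<\sigma_2$, for some choice of the four rational numbers.

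By Lusin's theorem, it is enough to consider a compact set $F'\subset F$ on
which $\tau$ is continuous. Take $\xi\in F'$ such that $\tau(\xi)<\sigma_2$ and
such that the integral of $1+\Gamma$ over $[\xi,\xi+h]\setminus F'$ is $o(h)$;
the latter holds for almost every $\xi\in F'$. Let $\xi'>\xi$, and let
$\eta'\le\sigma_2$ be at least equal to the maximum of $\tau$ on
$F'\cap[\xi,\xi']$. In the integral \eqref{incr} at the level $\eta'$, the
integrand is at least $\kappa$ on $F'$, and at least $-\Gamma$ elsewhere. Since
$v(\xi,\eta')\ge0$, we find, uniformly in $\eta'$,
\begin{equation}\label{launch}
v(\xi',\eta')\ge(\kappa-o(1))(\xi'-\xi)\qquad\text{as }\xi'\downarrow\xi .
\end{equation}
For small $h$, the maximum of $\tau$ on $F'\cap[\xi,\xi+h]$ cannot be attained
at a point $\xi'>\xi$, for \eqref{launch} would contradict
$v(\xi',\tau(\xi'))=0$. It is therefore attained at $\xi$. We may now apply
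\eqref{launch} with $\xi'=\xi+h$ and $\eta'=\tau(\xi)+h$, and we see that
\eqref{law} fails at $(\xi,\tau(\xi))$.
\end{proof}

\subsection{The balance of energy}

The incoming velocity is $u_t^\inc=(p^\inc+q^\inc)/2$. We denote the energy by
$\cale(t)=\frac12\int_\Omega(u_t^2+u_x^2)\,dx$, and we put
$\cale_0=\frac12\int_\Omega(u_1^2+u_0'^{\,2})\,dx$.

\begin{theorem}\label{thm:energy}
Let $u$ be an inelastic solution. Then $u_t^\inc$ is locally $\mu$-integrable
and nonpositive, and in $\Omega\times(0,\infty)$
\begin{equation}\label{locen}
\partial_t\frac{u_t^2+u_x^2}2-\partial_x(u_tu_x)=fu_t+\frac12\,u_t^\inc\,\mu .
\end{equation}
For almost every $t$,
\begin{equation}\label{globen}
\cale(t)=\cale_0+\iint_{Q_t}fu_t+\frac12\int_{\Omega\times[0,t]}u_t^\inc\,d\mu .
\end{equation}
\end{theorem}

\begin{proof}
We work in $S$, and extend $u$ by $w$ for $t<0$. We have $p^\inc\le p^\out=0$
$\mu$-almost everywhere. Since $0\le m\le\Gamma$, the integral of $|p^\inc|$
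with respect to $\nu$ is at most $2\int\Gamma^2\,d\xi$.

On a regular line, $u_\xi=w_\xi+m$ has bounded variation, and its differential
is $f\,d\eta+\nu_\xi$. The sum of its two one-sided limits is
$2\varphi'+p^\inc$ $\mu$-almost everywhere. The product rule, integrated in
$\xi$, gives the first of the following identities, and the second is
symmetric:
\[
\partial_\eta(u_\xi^2)=2fu_\xi+(2\varphi'+p^\inc)\mu,\qquad
\partial_\xi(u_\eta^2)=2fu_\eta+(-2\varphi'+q^\inc)\mu .
\]
They are written as distributions in $(x,t)$. Their sum is four times
\eqref{locen}. The computation is valid across $t=0$. It is also valid across
the ends for the odd extension of $u$, which solves the linear equation there.
Integration over a period in $x$ gives \eqref{globen}.
\end{proof}

\section{The over-damped approximation}\label{sec:pen}

\begin{theorem}\label{thm:exist}
Let $\alpha\ge1$, and let the data be admissible. Every sequence of values of
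$k$ tending to infinity has a subsequence along which $u_k$ converges,
uniformly on $Q_T$ and in $H^1(Q_T)$ for every $T$, to an inelastic solution.
\end{theorem}

The proof is divided into several lemmas. We write
\[
\lambda=\alpha\sqrt k,\qquad\theta=1-\alpha^{-2}\in[0,1).
\]
In order to be able to restart at a later time, we allow the initial data of
$u_k$ to depend on $k$, assuming only that
\begin{equation}\label{prepared}
(u_{0,k},u_{1,k})\to(u_0,u_1)\ \text{ in }\calh,\qquad
\sqrt k\,(\varphi-u_{0,k})^+\to0\ \text{ in }L^2(\Omega).
\end{equation}

\subsection{A priori estimates}

\begin{lemma}\label{lem:apriori}
Problem \eqref{pen} has a unique solution such that
$(u_k,\partial_tu_k)$ belongs to $C^0([0,\infty);\calh)$. On bounded intervals
of time, the functions $u_k$ satisfy \eqref{ends} with a common $\delta$. Along
a subsequence, $u_k$ converges uniformly on $Q_T$ and weakly in $H^1(Q_T)$ to a
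weak solution $u$, and $\sqrt k\,r_k\to0$ in $L^2(Q_T)$, for every $T$.
\end{lemma}

\begin{proof}
Put $r(u)=(\varphi-u)^+$ and $V=u_t-2\lambda r(u)$. Equation \eqref{pen} becomes
\[
u_t=V+2\lambda r(u),\qquad V_t=u_{xx}+k\,r(u)+f .
\]
The wave group acts on $L^2\times H^{-1}$ and on $\calh$. The map $r$ is
Lipschitz continuous on $L^2$, and it sends $H^1_0$ into itself with linear
growth. The Picard iterates therefore converge in
$C^0([0,T];L^2\times H^{-1})$ to the unique solution, and they stay bounded in
$L^\infty(0,T;\calh)$. Then
$\partial_tr_k=-\one_{\{r_k>0\}}\partial_tu_k$ belongs to $L^\infty(0,T;L^2)$.
The theory of the linear wave equation gives the continuity in $\calh$ and the
identity
\[
\frac d{dt}\,\frac12\int_\Omega
\bigl(|\partial_tu_k|^2+|\partial_xu_k|^2+kr_k^2\bigr)\,dx
+2\lambda\int_\Omega|\partial_tr_k|^2\,dx=\int_\Omega f\,\partial_tu_k\,dx .
\]
Thus $\partial_tu_k$, $\partial_xu_k$ and $\sqrt k\,r_k$ are bounded in
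$L^\infty(0,T;L^2)$. This gives a common $\delta$, and a bound for $u_k$ in
$C^{1/2}(\overline{Q_T})$. Along a subsequence, $u_k$ converges uniformly and
weakly to some $u$, and $r_k\to0$ uniformly, so that $u\ge\varphi$.

The function $u_k$ satisfies \eqref{weak} with $u_{1,k}$ in place of $u_1$, and
with the right hand side
\begin{equation}\label{rhs}
\iint_{t>0}kr_k\psi-2\lambda\iint_{t>0}r_k\psi_t
-2\lambda\int_\Omega r_k(x,0)\psi(x,0)\,dx .
\end{equation}
The last two terms are bounded. Choosing $\psi\ge0$ equal to $1$ on
$[2\delta,L-2\delta]\times[0,T]$, we see that $kr_k$ is bounded in $L^1(Q_T)$.
Since $r_k\to0$ uniformly, $kr_k^2\to0$ in $L^1(Q_T)$. Hence the last two terms
of \eqref{rhs} tend to $0$. Along a further subsequence, $kr_k$ converges
weakly to a nonnegative measure $\mu$. It is carried by $C$, because $r_k$
vanishes on any compact subset of $\{u>\varphi\}$ for large $k$.
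\end{proof}

From now on $u$ is this limit, and $w$, $\gamma$, $m$, $C$ are the objects
attached to it in Section \ref{sec:char}.

\subsection{The one-sided estimate}

Extend $u_k$ in the same way as $u$, extend $r_k$ by $0$ outside $\Omega$, and
define
\[
m_k=\partial_\xi(u_k-w)-\lambda r_k .
\]
By Lemma \ref{lem:apriori}, $m_k$ converges weakly to $m$ in $L^2(S)$. We work
in the trapezoid $S'=\{0\le t<\delta,\ t-\delta\le x\le L+\delta-t\}$, which
contains the backward triangles of all points of $S$. By \eqref{ends}, equation
\eqref{pen} holds in $S'$ for the extended functions.

By d'Alembert's formula, $m_k$ is absolutely continuous on almost every line
$\xi=\mathrm{const}$. Its value $m_k^0(\xi)$ at $t=0$ tends to $0$ in $L^2$, by
\eqref{prepared}. Since $2\partial_t=\partial_\xi+\partial_\eta$, equation
\eqref{pen} reads $\partial_\eta m_k=kr_k+\lambda\partial_\xi r_k$. The chain
rule for $r_k$ then gives the system
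\begin{align}
\partial_\xi r_k&=\one_{\{r_k>0\}}\,(\gamma-m_k-\lambda r_k),\label{sysr}\\
\partial_\eta m_k&=\lambda\one_{\{r_k>0\}}\,(\gamma-m_k-\theta\lambda r_k).
\label{sysm}
\end{align}
The second equation is \eqref{key0}, in a form which does not involve
$\varphi''$.

\begin{lemma}\label{lem:upper}
Let $C_k=\{z\in S:u_k(z)\le\varphi(z)\}$. Almost everywhere in $S$,
\[
m_k\le m_{C_k}+|m_k^0| .
\]
\end{lemma}

\begin{proof}
Fix $(\xi,\eta)\in S$ on a line where \eqref{sysm} holds, and let
$c=m_{C_k}(\xi,\eta)+|m_k^0(\xi)|$. At the points of this line which precede
$(\xi,\eta)$ and where $r_k>0$, we have $\gamma\le c$. Since $\theta\ge0$,
\eqref{sysm} shows that $\partial_\eta m_k\le0$ wherever $m_k>c$. As $m_k\le c$
at $t=0$, the inequality $m_k\le c$ persists up to $(\xi,\eta)$.
\end{proof}

The next lemma combines this upper bound with the lower bound of Lemma
\ref{lem:sign}.

\begin{lemma}\label{lem:closure}
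Let $u$ be any weak solution. Let $A_n$ be relatively closed subsets of $S$
such that every compact subset of $S\setminus C$ is disjoint from $A_n$ for
large $n$. Assume that $m_n$ converges weakly to $m$ in $L^2(S)$, and that
$m_n\le m_{A_n}+\ve_n$, where $\ve_n\to0$ in $L^2(S)$. Then $m=m_C$ in $S$ on
almost every line, and $m_n\to m$ in $L^1(S)$.
\end{lemma}

\begin{proof}
On a regular line, the continuity of $\gamma(\xi,\cdot)$ and the assumption on
$A_n$ imply that $\limsup m_{A_n}\le m_C$ at every point of $S$. Since
$0\le m_{A_n}\le\Gamma$, dominated convergence gives $(m_n-m_C)^+\to0$ in
$L^2(S)$. Hence $m\le m_C$ almost everywhere, and Lemma \ref{lem:sign} gives
equality. Both functions are right continuous in $\eta$, so they coincide on
almost every line. Finally,
\[
\iint_S|m_n-m|=2\iint_S(m_n-m)^+-\iint_S(m_n-m)\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Convergence in the energy space}

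To pass from $L^1$ to $L^2$, we need a lower barrier for $m_k$.

\begin{lemma}\label{lem:lower}
There is a sequence $G_k$, convergent in $L^2(S)$, such that $m_k\ge-G_k$.
\end{lemma}

\begin{proof}
Let
\[
B_k(\xi)=2\lambda\int_{-\infty}^\xi e^{-\lambda(1-\theta)(\xi-s)}\,\Gamma(s)\,ds .
\]
Then $B_k\ge0$, $B_k'=2\lambda\Gamma-\lambda(1-\theta)B_k$, and
$B_k\to2\alpha^2\Gamma$ in $L^2(\R)$. Put
\[
y_k=(-m_k-\Gamma-\theta B_k)^+,\qquad\rho_k=(\lambda r_k-B_k)^+ .
\]
Where $y_k>0$, we have $m_k-\gamma\le-y_k-\theta B_k$, and \eqref{sysm} gives
\[
\partial_\eta y_k\le\lambda\one_{\{r_k>0\}}(\theta\rho_k-y_k).
\]
Where $\rho_k>0$, we have $r_k>0$, and \eqref{sysr} gives
\[
\partial_\xi\rho_k\le\lambda(2\Gamma+\theta B_k+y_k-\rho_k-B_k)-B_k'
=\lambda(y_k-\rho_k).
\]
Therefore
\[
\partial_\eta(y_k^2)+\partial_\xi(\rho_k^2)\le2\lambda\one_{\{r_k>0\}}
\bigl((1+\theta)y_k\rho_k-y_k^2-\rho_k^2\bigr)\le0 .
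\]
We integrate over the part of $S'$ below a given time. No characteristic enters
$S'$ through its lateral sides. Hence the integral of $y_k^2+\rho_k^2$ over a
horizontal section of $S'$ is at most its value at $t=0$. At that time
$y_k\le|m_k^0|$ and $\rho_k\le\lambda r_k$, so this value tends to $0$ by
\eqref{prepared}. We may take $G_k=\Gamma+\theta B_k+y_k$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:exist}]
Since $u_k\to u$ uniformly, Lemma \ref{lem:upper} allows us to apply Lemma
\ref{lem:closure} with the sets $C_k$. Thus $m=m_C$, and $m_k\to m$ in
$L^1(S)$. By Lemmas \ref{lem:upper} and \ref{lem:lower}, $|m_k|$ is dominated
by a sequence which converges in $L^2(S)$. Hence $m_k\to m$ in $L^2(S)$, and
$\partial_\xi u_k\to\partial_\xi u$ in $L^2(S)$. The same holds for the other
family. By Proposition \ref{prop:law}, $u$ satisfies \eqref{law} in $S$.

Along a further subsequence, for almost every $t_1\in(\delta/2,\delta)$, the
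pair $(u_k,\partial_tu_k)(t_1)$ converges in $\calh$ to $(u(t_1),u_t(t_1-0))$,
and $\sqrt k\,r_k(t_1)\to0$ in $L^2$. This is \eqref{prepared} at time $t_1$,
and we can repeat the argument from there. As $\delta$ is uniform on bounded
intervals, any time $T$ is reached in finitely many steps. The limit $u$ was
fixed in Lemma \ref{lem:apriori}, so the strong convergence holds along the
whole subsequence chosen there.
\end{proof}

\subsection{Dependence on the data}

\begin{theorem}\label{thm:stable}
Let admissible data $(\varphi_n,f_n,u_{0,n},u_{1,n})$ converge to admissible
data $(\varphi,f,u_0,u_1)$ in $C^1([0,L])\times L^1(0,T;L^2)\times\calh$ for
every $T$. Let $u_n$ be corresponding inelastic solutions. Then a subsequence
converges, uniformly on $Q_T$ and in $H^1(Q_T)$ for every $T$, to an inelastic
solution for the limiting data.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:energy}, the energies are bounded on bounded intervals.
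This gives a common $\delta$ and, through \eqref{weak}, a bound on the
reactions. As in Lemma \ref{lem:apriori}, a subsequence converges uniformly and
weakly to a weak solution $u$.

Let $w_n$, $\gamma_n$, $m_n$ and $C_n$ be attached to $u_n$. Then $w_n\to w$ in
$H^1$ on $S$, and $\ve_n(\xi)=\max_{|\eta|\le L}|\gamma_n-\gamma|(\xi,\eta)$
tends to $0$ in $L^2$. By Proposition \ref{prop:law},
\[
0\le m_n\le m_{C_n}+\ve_n\le\Gamma+\ve_n,
\]
where $m_{C_n}$ is formed with $\gamma$. Lemma \ref{lem:closure} shows that
$m=m_C$, and the domination gives $m_n\to m$ in $L^2(S)$. We conclude by the
same iteration as above.
\end{proof}

\section{The case $f+\varphi''\le0$}\label{sec:press}

In this section and the next, $u$ is an inelastic solution and $z_0$ is a point
such that $\Delta(z_0)\subset S$. We have $g_{\xi\eta}=-(f+\varphi'')$ in the
sense of distributions. If $f+\varphi''$ has a sign in the interior of
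$\Delta(z_0)$, then, by mollification and continuity, $[g]_R$ has the opposite
sign, or vanishes, for every rectangle $R\subset\Delta(z_0)$.

When the string is pressed against the obstacle, it may leave it and return
infinitely often. The motion is nevertheless given by a closed formula.

\begin{theorem}\label{thm:press}
If $f+\varphi''\le0$ in the interior of $\Delta(z_0)$, then for all
$z\in\Delta(z_0)$
\begin{equation}\label{formula}
u(z)=w(z)+\sup\sum_i(\varphi-w)(z_i).
\end{equation}
The supremum is taken over all finite, possibly empty, families of points
$z_i\in\Delta(z)$ with positive times, whose triangles $\Delta(z_i)$ have
pairwise disjoint interiors.
\end{theorem}

\begin{proof}
We identify the point $(\xi,\eta)=(b,-a)$ with the interval $[a,b]$, which is
the base of its triangle scaled by $1/2$. We write $g[a,b]$ and $M[a,b]$
accordingly. Let $M^*[a,b]$ be the supremum in \eqref{formula}, that is, the
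supremum of $\sum g(I_i)$ over finite families of non-overlapping subintervals
$I_i$ of $[a,b]$. For such a family,
\begin{equation}\label{superadd}
\sum_ig(I_i)\le\sum_iM(I_i)\le M[a,b],
\end{equation}
because $v\ge0$ and $\nu$ does not charge characteristics. Hence $M^*\le M$.

For the converse, we use the inequality $[g]_R\ge0$ in the form
\begin{equation}\label{supermod}
g[c,e]+g[\beta,d]\ge g[c,d]+g[\beta,e],\qquad c\le\beta\le d\le e .
\end{equation}
Fix $a$, and consider the nondecreasing function $N(b)=M^*[a,b]$. We claim that
if $a\le\beta\le b$ and $[\beta,b]$ is a contact point, then
\begin{equation}\label{claim}
N(b+h)\ge N(b)+g[\beta,b+h]-g[\beta,b]
\end{equation}
for all $h>0$ such that $[a,b+h]$ is a point of $\Delta(z_0)$.

Take a family in $[a,b]$. Let $\Sigma$ be the sum of $g$ over those of its
members which are contained in $[\beta,b]$. Observe that
$M[\beta,b]=g[\beta,b]$.

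Suppose first that no member contains $\beta$ in its interior. By
\eqref{superadd}, $\Sigma\le g[\beta,b]$. We replace the members contained in
$[\beta,b]$ by the single interval $[\beta,b+h]$. The sum increases by at least
$g[\beta,b+h]-g[\beta,b]$.

Suppose now that some member $[c,d]$ satisfies $c<\beta<d$. The interval
$[\beta,d]$ does not overlap the members contained in $[\beta,b]$, so
\eqref{superadd} gives $g[\beta,d]+\Sigma\le g[\beta,b]$. Together with
\eqref{supermod}, this yields
\[
g[c,b+h]\ge g[c,d]+\Sigma+g[\beta,b+h]-g[\beta,b].
\]
We replace $[c,d]$ and the members contained in $[\beta,b]$ by $[c,b+h]$, and
the sum again increases by at least $g[\beta,b+h]-g[\beta,b]$. This proves
\eqref{claim}.

Let $b$ be regular and a point of differentiability of $N$. By \eqref{claim},
$N'(b)\ge\gamma(b,-\beta)$ for every contact point $[\beta,b]$ with
$\beta\ge a$. Since $N'\ge0$, we obtain $N'(b)\ge m_C(b,-a)$. Proposition
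\ref{prop:law} now gives
\[
M[a,b]=\int_a^bm_C(s,-a)\,ds\le\int_a^bN'(s)\,ds\le M^*[a,b].\qedhere
\]
\end{proof}

\begin{remark}
Inequality \eqref{superadd} holds for every weak solution. Under the
assumptions of Theorem \ref{thm:press}, the inelastic solution is therefore the
smallest weak solution in $\Delta(z_0)$. The passage from $g$ to $M^*$ is an
analogue, for intervals, of the Dilworth truncation of a set function, and the
merging of overlapping intervals is the usual uncrossing argument of that
theory \cite{Lov}.
\end{remark}

\section{The case $f+\varphi''\ge0$}\label{sec:lift}

Here each characteristic receives at most one impulse. The argument adapts the
line of influence of \cite{AP,Sch} to inelastic impacts. Let
\[
D=\{z\in\Delta(z_0):g\le0\text{ on }\Delta(z)\}.
\]
Let $\ell(\xi)$ be the least $\eta$ such that $(\xi,\eta)\in D$ and
$g(\xi,\eta)=0$, with $\ell(\xi)=\infty$ if there is none. The set $D$ and the
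function $\ell$ depend only on the data.

\begin{theorem}\label{thm:lift}
If $f+\varphi''\ge0$ in the interior of $\Delta(z_0)$, then for all
$(\xi,\eta)\in\Delta(z_0)$
\[
u(\xi,\eta)=w(\xi,\eta)+\int_{\{s\in[-\eta,\xi]\,:\,\ell(s)\le\eta\}}
\gamma(s,\ell(s))^+\,ds .
\]
\end{theorem}

\begin{proof}
We first show that $M=0$ on $D$. Let $z=(\xi,\eta)\in D$. At a contact point
$(s,\sigma)\in\Delta(z)$ we have $0\le M=g\le0$, so that $g$ attains there its
maximum over $\Delta(z)$. If $s<\xi$ is regular, it follows that
$\gamma(s,\sigma)\le0$. Hence $m_C(s,\eta)=0$ for almost every $s<\xi$, and
$M(z)=0$. Consequently, the contact points in $D$ are exactly the zeros of $g$
in $D$.

Next, consider a line $\xi=s$ which meets $C\cap\Delta(z_0)$, and let
$z=(s,\sigma)$ be its first contact point. We claim that $z\in D$. Since
$g\le M\le M(z)$ on $\Delta(z)$, it suffices to prove that $M(z)=0$. If
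$M(z)>0$, there is a contact point $(s_1,\sigma_1)\in\Delta(z)$ with $s_1<s$
and $\sigma_1<\sigma$. For $R=[s_1,s]\times[\sigma_1,\sigma]$,
\[
-v(s,\sigma_1)-v(s_1,\sigma)=[v]_R=\nu(R)-[g]_R\ge0 .
\]
Thus $v(s,\sigma_1)=0$, which contradicts the choice of $z$.

These two facts show that the line meets $C\cap\Delta(z_0)$ if and only if
$\ell(s)<\infty$, and that its first contact point is then $(s,\ell(s))$. For
regular $s$, the function $\gamma(s,\cdot)$ is nonincreasing in $\Delta(z_0)$,
because $[g]_R\le0$. Hence $m_C(s,\eta)=\gamma(s,\ell(s))^+$ if
$\eta\ge\ell(s)$, and $m_C(s,\eta)=0$ otherwise. We conclude by Proposition
\ref{prop:law}.
\end{proof}

\section{Uniqueness}\label{sec:unique}

We say that $f+\varphi''$ has \emph{locally a constant sign} if every point of
$\Omega\times[0,\infty)$ has a neighborhood $U$ such that this distribution is
either nonnegative or nonpositive on $U\cap(\Omega\times(0,\infty))$.

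In the absence of force, this holds for convex obstacles, for concave
obstacles, and for $C^1$ obstacles made of finitely many convex and concave
arcs separated by straight segments. It also holds for a heavy string, $f\le0$,
whenever $\varphi''\le0$.

\begin{theorem}\label{thm:unique}
Let the data be admissible, and assume that $f+\varphi''$ has locally a
constant sign. Then there is exactly one inelastic solution $u$. For every
$\alpha\ge1$ the whole family $u_k$ converges to $u$, and in Theorem
\ref{thm:stable} the whole sequence $u_n$ converges to $u$. Both convergences
are uniform on $Q_T$ and strong in $H^1(Q_T)$, for every $T$.
\end{theorem}

\begin{proof}
Suppose that two inelastic solutions differ, and let $t_0$ be the largest time
up to which they coincide. They have the same data at $t_0$, so we may assume
that $t_0=0$. Choose $\delta$ for both solutions.

By compactness, there is $\ve\in(0,\delta)$ such that $f+\varphi''$ has a sign
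in the interior of $\Delta(x,t)$ whenever $\delta\le x\le L-\delta$ and
$t\le\ve$. These triangles lie in $S$. By Theorems \ref{thm:press} and
\ref{thm:lift}, the two solutions agree on each of them. For the other values
of $x$ and for $t\le\ve$, both are equal to $w$. Thus they coincide up to time
$\ve$, which is a contradiction.

The remaining assertions follow from Theorems \ref{thm:exist} and
\ref{thm:stable}.
\end{proof}

The obstacles covered by this theorem are dense. The classical category
argument for differential equations, due to Orlicz, then extends uniqueness to
generic obstacles. Let $\mathcal O$ be the open subset of $C^1([0,L])$ defined
by $\varphi(0)<0$ and $\varphi(L)<0$.

\begin{theorem}\label{thm:generic}
Let $f\in L^2(\Omega)$ be independent of time. There is a dense $G_\delta$
subset of $\mathcal O$ such that, for every obstacle in it, the inelastic
solution is unique for all admissible $(u_0,u_1)$ which belong to
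$H^{1+s}(\Omega)\times H^s(\Omega)$ for some $s>0$.
\end{theorem}

\begin{proof}
Let $\mathcal K_j$ be the set of elements of $\calh$ whose norm in
$H^{1+1/j}\times H^{1/j}$ is at most $j$. It is compact in $\calh$. Let
$\mathcal F_j$ be the set of $\varphi\in\mathcal O$ for which some admissible
element of $\mathcal K_j$ has two inelastic solutions at uniform distance at
least $1/j$ on $Q_j$. By Theorem \ref{thm:stable}, $\mathcal F_j$ is closed in
$\mathcal O$. If uniqueness fails for data as in the statement, then $\varphi$
belongs to $\mathcal F_j$ for some $j$.

It remains to show that $\mathcal F_j$ has empty interior. Let
$\varphi\in\mathcal O$ and $\Phi(x)=\int_0^xf$. Approximate $\varphi'+\Phi$
uniformly by a continuous piecewise affine function $\Psi$ which is constant on
every other piece. The obstacle
\[
\tilde\varphi(x)=\varphi(0)+\int_0^x(\Psi-\Phi)
\]
is close to $\varphi$ in $C^1$, and $f+\tilde\varphi''=\Psi'$ has locally a
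constant sign. By Theorem \ref{thm:unique}, $\tilde\varphi$ belongs to none of
the sets $\mathcal F_j$. Baire's theorem completes the proof.
\end{proof}

\begin{remark}
Some restriction is needed for uniqueness. For a material point with inelastic
impacts, there are forces of class $C^n$, for any $n$, which produce two
different motions from rest. Examples of this kind go back to Bressan; see
\cite[Section 4]{Ber}. Viewed as functions independent of $x$, these motions
solve the problem on an infinite string and satisfy \eqref{law}.
\end{remark}

\begin{remark}
We have not decided whether uniqueness holds for every analytic obstacle with
inflection points. Our proofs also do not cover obstacles with corners, nor
obstacles which touch an end of the string, as the bridge of the sitar does in
\cite{BKM}.
\end{remark}

\end{document}
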